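\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}
\newtheorem{assumm}{Assumption}
\renewcommand{\theassumm}{\Alph{assumm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\gr}{\operatorname{gr}}

\title{$N$ deterministic switches suffice for discounted continuous-time
Markov decision processes with $N$ constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study discounted continuous-time Markov decision processes (MDPs) with $N$
constraints in Polish spaces. The transition rates are only assumed to be
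conservative and stable, so the process may \textit{explode}. The reward and
costs are \textit{arbitrary measurable functions}. First, we prove that each
history-dependent policy with absolutely convergent criteria can be replaced,
with the same costs and no loss of reward, by a randomized stationary policy
with at most $N$ randomizations in the whole state space. This policy is a
mixture of $N+1$ deterministic stationary policies. Second, we show that its
occupation measure is also generated by a \textit{deterministic} Markov policy
that changes its decision rule at most $N$ times, at fixed moments and in one
state at a time. These results need no drift, continuity, compactness or
atomicity condition, and the number $N$ is sharp. Third, we obtain constrained
optimal policies of these forms under conditions that involve no drift
function. Four examples indicate the scope of the results.
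\end{abstract}

\noindent\textit{AMS subject classifications.} 90C40, 60J27.

\noindent\textit{Key words.} Continuous-time Markov decision process,
constrained optimal policy, occupation measure, explosion, switching policy.

\section{Introduction}

Two basic questions about a constrained Markov decision process (MDP) are
whether an optimal policy exists and how simple it can be. Guo and Song
\cite{GS} studied both for discounted continuous-time MDPs in Polish spaces
with unbounded rates and $N$ constraints. They assume that a drift function
dominates the transition rates, the reward and the costs, and they impose
continuity and compactness conditions. Their Theorem 3.11 concerns existence.
Their Theorem 3.16 gives an optimal mixture of $N+1$ deterministic stationary
policies when, in addition, the state marginals of the occupation measures are
purely atomic. Their Corollary 3.14 gives an optimal policy with at most $N$
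randomizations when the states and actions are finite.

The related work falls into three groups.

(i) \textit{Existence.} Randomized stationary optimal policies are obtained
under drift conditions in \cite{PZ11}. In \cite{GPZ} only the negative parts of
the costs have to be dominated by a drift function. For possibly explosive
models, a reduction to discrete time is given in \cite{F12}, and the
sufficiency of randomized Markov policies is studied in \cite{FMS}.

(ii) \textit{Finite mixtures.} In discrete time, optimal mixtures of $N+1$
deterministic stationary policies are known under continuity and compactness
conditions. This covers absorbing models \cite{FR}, discounted models with
unbounded rewards \cite{FJN}, and models with nonnegative costs in which an
infinite expected lifetime entails an infinite cost \cite{PZ24}. Dufour and
Prieto-Rumeau \cite{DP1,DP2} recently proved the sufficiency of chattering
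policies and of finite mixtures for \textit{uniformly absorbing} models on
measurable state spaces.

(iii) \textit{Little or no randomization.} The bound of $N$ randomizations is
known for finite and denumerable state spaces \cite{Ross,FSh}. Deterministic
stationary policies suffice for atomless uniformly absorbing models \cite{FP}.
In continuous time, Feinberg \cite{F04,F12} removes randomization by switching
actions according to the time elapsed since the last jump. The switches of such
a policy recur at each visit to a state.

The results of group (ii) do not settle the continuous-time problem. When the
rates are unbounded, the associated discrete-time model need not be absorbing,
even without explosion. The resulting difficulty for costs of both signs is
pointed out in \cite{GPZ}. With explosion, even the first step of the usual
approach fails, because an occupation measure need not be generated by any
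randomized stationary policy (Example \ref{ex-expl}).

This paper treats models in which (1) the rates may be arbitrarily unbounded
and the process may explode; (2) the reward and costs are merely measurable and
may have either sign; (3) the action sets need not be compact; and (4) the
occupation measures may have both atomic and nonatomic parts.

First, we show that every policy with absolutely convergent criteria is matched
in its costs, and matched or improved in its reward, by a randomized stationary
policy with at most $N$ randomizations. The latter is a mixture of $N+1$
deterministic stationary policies [Theorem \ref{main}(a), (b)]. Thus the
structure described in \cite[Corollary 3.14 and Theorem 3.16]{GS} is available
whenever an optimal policy exists at all. The main new step is the construction
of a stationary policy that can take over from a given policy at a late stage
without leaving a prescribed face of the set of performance vectors
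(Lemma \ref{tail}).

Second, we remove randomization altogether. The same occupation measure is
obtained by running $N+1$ deterministic stationary policies one after another,
with switching times fixed in advance [Theorem \ref{main}(c)]. The decision
rule then changes at most $N$ times over the entire horizon. We do not know of
an earlier result of this form, even for finite models.

Third, we give an existence theorem whose nonexplosion and integrability
hypotheses concern deterministic stationary policies only
(Theorem \ref{exist}).

Section \ref{model} describes the model. Section \ref{results} states the
results, Section \ref{examples} contains the examples, and Section
\ref{proofs} contains the proofs.

\section{The model and the constrained problem}\label{model}

\textit{Notation.} Measurability is meant in the Borel sense. We write $I_D$
for the indicator of $D$, $\delta_x$ for a Dirac measure, and $\gr f$ for the
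graph of $f$. The marginal on $S$ of a measure $\nu$ on $S\times A$ is
$\hat\nu$, and $(\rho\otimes\psi)(dx,da):=\rho(dx)\psi(da|x)$.

The model is that of \cite{GS}:
\[
\{S,\ (A(x)\subseteq A,\ x\in S),\ q(\cdot|x,a),\ r(x,a),\
(c_i(x,a),d_i,\ 1\le i\le N)\},\qquad N\ge0 .
\]
Here $S$ and $A$ are Polish spaces. The set $K:=\{(x,a):a\in A(x)\}$ is Borel
and contains the graph of a measurable map from $S$ to $A$. The functions $r$
and $c_i$ are real-valued and measurable on $K$, and $d_i\in\R$. The signed
kernel $q(\cdot|x,a)$ is a finite nonnegative measure on $S\setminus\{x\}$, and
\[
q(S|x,a)=0,\qquad q_x(a):=-q(\{x\}|x,a),\qquad
q^*(x):=\sup_{a\in A(x)}q_x(a)<\infty .
\]
A discount rate $\alpha>0$ and an initial distribution $\gamma$ are fixed.
\textit{Nothing else is assumed unless it is stated.}

Let $T_0=0,T_1,T_2,\dots$ be the jump epochs, let $X_n$ be the state entered at
$T_n$, and let $\xi_t=X_n$ on $[T_n,T_{n+1})$. A \textit{policy} $\pi$ is a
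sequence of stochastic kernels $\pi_n(da|\omega_n,s)$ concentrated on $A(X_n)$,
where $\omega_n=(X_0,T_1,X_1,\dots,T_n,X_n)$ and $s>0$. At time
$t\in(T_n,T_{n+1}]$ it uses $\pi(da|t):=\pi_n(da|\omega_n,t-T_n)$. The state
$X_0$ has law $\gamma$. Given $\omega_n$ with $T_n<\infty$, the probability of
$\{T_{n+1}-T_n\in ds,\ X_{n+1}\in D\}$ is
\begin{equation}\label{law}
\int_A q(D\setminus\{X_n\}|X_n,a)\,\pi_n(da|\omega_n,s)\,
\exp\Big(-\int_0^s\!\!\int_A q_{X_n}(a)\,\pi_n(da|\omega_n,s')\,ds'\Big)ds .
\end{equation}
With the remaining probability, $T_{n+1}=\infty$. No reward or cost accrues
after $T_\infty:=\lim_nT_n$. A policy is \textit{nonexplosive} if
$P^\pi_\gamma(T_\infty=\infty)=1$.

Let $\Pi$ be the set of all policies. Let $\Pi_s$ be the set of stochastic
kernels $\phi(da|x)$ with $\phi(A(x)|x)=1$, that is, the randomized stationary
policies. Let $F\subseteq\Pi_s$ be the set of measurable maps $f$ with
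$f(x)\in A(x)$, that is, the deterministic stationary policies.

The \textit{occupation measure} of $\pi$ is
\[
\eta^\pi(\Gamma):=\alpha E^\pi_\gamma\int_0^{T_\infty}e^{-\alpha t}
\int_A I_\Gamma(\xi_t,a)\,\pi(da|t)\,dt,\qquad\Gamma\in\mathcal B(K).
\]
Its mass is $1-E^\pi_\gamma e^{-\alpha T_\infty}$, which equals one exactly
when $\pi$ is nonexplosive. Put $c_0:=-r$ and $c:=(c_0,\dots,c_N)$, and let
\[
\Pi_0:=\Big\{\pi\in\Pi:\int_K|c|\,d\eta^\pi<\infty\Big\},\qquad
V_i(\pi):=\frac1\alpha\int_Kc_i\,d\eta^\pi,\qquad V_r(\pi):=-V_0(\pi).
\]
Thus $\Pi_0$ consists of the policies whose criteria are well defined and
finite. We do not assume that $\Pi_0=\Pi$. The constrained problem is to
maximize $V_r$ over
\[
U:=\{\pi\in\Pi_0:V_i(\pi)\le d_i,\ 1\le i\le N\}.
\]
Its value is denoted by $V_r(U)$, and a maximizer is called
\textit{constrained optimal}.

\begin{defn}
Let $k\ge0$ be an integer.
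\begin{itemize}
\item[(i)] A policy $\phi\in\Pi_s$ is \textit{$k$-randomized} if each
$\phi(\cdot|x)$ has a finite support $A_x$ and $\sum_{x\in S}(|A_x|-1)\le k$.
In particular, it is deterministic outside a set of at most $k$ states.
\item[(ii)] A policy is \textit{$k$-switching} if there are $f_0,\dots,f_k\in F$
and constants $0=t_0\le t_1\le\dots\le t_k\le t_{k+1}=\infty$ such that it takes
the action $f_j(\xi_{t-})$ at each time $t\in(t_j,t_{j+1}]$, and $f_{j-1}$ and
$f_j$ differ in at most one state for $1\le j\le k$.
\end{itemize}
\end{defn}

\section{Main results}\label{results}

The results are stated in two subsections and proved in Section \ref{proofs}.

\subsection{Sufficiency of $N$-randomized and $N$-switching policies}

\begin{theorem}\label{main}
For each $\pi\in\Pi_0$ there is $\phi\in\Pi_s\cap\Pi_0$ such that
\begin{equation}\label{replace}
V_r(\phi)\ge V_r(\pi),\qquad V_i(\phi)=V_i(\pi)\quad(1\le i\le N),
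\end{equation}
and the following assertions hold.
\begin{itemize}
\item[(a)] The policy $\phi$ is $N$-randomized, and it randomizes only at
states $x$ with $\hat\eta^\phi(\{x\})>0$.
\item[(b)] The measure $\eta^\phi$ is a convex combination of at most $N+1$
measures $\eta^f$ with $f\in F\cap\Pi_0$.
\item[(c)] There is an $N$-switching policy $\pi^*$ with
$\eta^{\pi^*}=\eta^\phi$.
\end{itemize}
\end{theorem}

\begin{cor}\label{cor}
\begin{itemize}
\item[(a)] The value $V_r(U)$ does not change if the problem is restricted to
$N$-randomized policies or to $N$-switching policies. If a constrained optimal
policy exists, then each of these two classes contains one.
\item[(b)] If $\pi\in\Pi$ and $g:K\to\R^k$ is $\eta^\pi$-integrable, then
$\int g\,d\eta^\pi$ is attained exactly by a $k$-randomized policy and by a
$k$-switching policy.
\item[(c)] If $\gamma$ and all the measures $q(\cdot\setminus\{x\}|x,a)$ are
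atomless, then the policy $\phi$ in Theorem \ref{main} belongs to $F$.
\item[(d)] If every $f\in F$ is nonexplosive, then so is every $\pi\in\Pi$. In
any model,
$\sup_{\pi\in\Pi}\int g\,d\eta^\pi=\sup_{f\in F}\int g\,d\eta^f$ for each
measurable $g\ge0$.
\end{itemize}
\end{cor}

\begin{rem}
Corollary \ref{cor}(a) can be combined with any existence theorem that yields
an optimal policy with finite criteria. For instance, under the hypotheses of
\cite[Theorem 3.1(b)]{GPZ}, the randomized stationary optimal policy found
there can be replaced by an $N$-randomized one and by an $N$-switching one.
Part (c) is the continuous-time counterpart of the theorem of \cite{FP}, with
no absorption or boundedness hypothesis.
\end{rem}

\begin{rem}
Lemmas \ref{tail}--\ref{extreme} use only the properties \eqref{basic} of a
substochastic kernel $p$. These hold for a discrete-time MDP with transition
law $P$ and discount factors satisfying $\sup_a\beta(x,a)<1$ for each $x$: take
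$p=\beta P$, $\kappa=\alpha/(1-\beta)$ and $h=1/\kappa+|C|$, where $C$ is the
vector of one-step costs. Hence \eqref{replace} and parts (a) and (b) of
Theorem \ref{main} hold for such models too. This extends the bound of $N$
randomizations in \cite{FSh} from denumerable to Polish spaces.
\end{rem}

\subsection{Existence of constrained optimal policies}

\begin{assumm}\label{A}
\begin{itemize}
\item[(1)] There is a continuous real function $\bar q\ge q^*$ on $S$, and
$\int_Sg(y)q(dy|x,a)$ is continuous on $K$ for each bounded continuous $g$.
\item[(2)] The functions $c_0,\dots,c_N$ are lower semicontinuous. The set
$\{(x,a)\in K:x\in E,\ \max_ic_i(x,a)\le R\}$ is compact for each compact
$E\subseteq S$ and each $R>0$.
\end{itemize}
\end{assumm}

\begin{assumm}\label{B}
At least one of the following holds.
\begin{itemize}
\item[(1)] $c_i\ge0$ for $0\le i\le N$.
\item[(2)] Every $f\in F$ is nonexplosive, and
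$\lim_{R\to\infty}\sup_{f\in F}\int(c_i^--R)^+d\eta^f=0$ for $0\le i\le N$,
where $c_i^-:=\max(-c_i,0)$.
\end{itemize}
\end{assumm}

\begin{theorem}\label{exist}
Let Assumptions \ref{A} and \ref{B} hold, and let $U\neq\varnothing$. Then
there is a constrained optimal policy $\phi\in\Pi_s$ with properties (a)--(c)
of Theorem \ref{main}. In particular, there is a constrained optimal
$N$-switching policy.
\end{theorem}

\begin{rem}\label{compare}
Assumptions A--C of \cite{GS} provide continuity of the data, nonexplosion, and
a continuous $w\ge1$ with $q^*\le Lw$ and $\sup_\pi\int w\,d\eta^\pi<\infty$.
They also provide $w'\ge1$ and compact sets $K_j\uparrow K$ with
$\inf_{K\setminus K_j}w/w'\to\infty$. Suppose further that $c_i^-\le Mw'$.
Then our assumptions hold. Indeed, take $\bar q=Lw$. For compact $E$, the set
$K\cap(E\times A)$ lies in some $K_j$. Finally, for each $\varepsilon>0$ and
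large $j$, the function $c_i^-$ is bounded on $K_j$ and is at most
$\varepsilon w$ outside $K_j$. The bound $|c_i|\le Mw$ printed in \cite{GS} is
not enough for existence; see Example \ref{ex-none}. We do not claim that
Theorem \ref{exist} contains the existence theorem of \cite{GPZ}.
\end{rem}

\section{Examples}\label{examples}

\begin{exm}[The number $N$ is sharp]
Let $S$ be a single point, $A=\{0,\dots,N\}$, $r=I_{\{a=0\}}$,
$c_i=-I_{\{a=i\}}$ and $d_i=-1/(\alpha(N+1))$. A policy is constrained optimal
exactly when its occupation measure is uniform on $A$. So $N$ randomizations,
$N+1$ terms in a mixture and $N$ switches are all necessary. An optimal
switching policy is given by $f_j=j$ and
$t_j=-\alpha^{-1}\log(1-j/(N+1))$.
\end{exm}

\begin{exm}[An occupation measure that is not stationary]\label{ex-expl}
Let $S=\{0,1,\dots\}$, $\gamma=\delta_0$, $A(0)=\{+\}$ and $A(x)=\{+,-\}$ for
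$x\ge1$. The action $\pm$ leads to $x\pm1$ at rate $\lambda_x=100\alpha4^x$.
For $x=0,1,\dots$ in turn, let $\pi$ make $2^x$ round trips from $x$ to $x+1$
and then move on to $x+1$. There are at most $3\cdot2^x$ sojourns at $x$, so
$E^\pi_\gamma e^{-\alpha T_n}\ge e^{-0.06}>0.9$ for all $n$.

The number $m(x,\pm):=(\alpha+\lambda_x)\eta^\pi(x,\pm)/\alpha$ is the sum of
these expectations over the sojourns at $x$ in which $\pm$ is used. Hence
$m(x,+)\ge0.9\cdot2^x$ and $m(x,-)\le2^{x-1}$. A policy $\phi\in\Pi_s$ with
$\eta^\phi=\eta^\pi$ would choose $+$ with probability at least $9/14$ in every
state. Its jump chain would visit each state at most $7/2$ times on average,
which would give $m(x,+)\le7/2$. So no such $\phi$ exists.

Thus finitely many criteria can always be matched within $\Pi_s$, by Corollary
\ref{cor}(b), whereas countably many cannot. Discrete-time examples of this
phenomenon are due to Feinberg and Sonin \cite{FSo}.
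\end{exm}

\begin{exm}[Uniform integrability cannot be weakened to boundedness]
\label{ex-none}
Let $S=\{0,1,\dots\}$, $\gamma=\delta_0$ and $\alpha=1$, with vacuous
constraints. Each state $k\ge1$ is absorbing, has a single action and has
reward rate $k$. Let $A(0)=\{0\}\cup\{1/k:k\ge1\}$ and $r(0,a)=-a$. The action
$1/k$ leads to $k$ at rate $1/k$, and the action $0$ causes no jump. Then
$\hat\eta^\pi(\{k\})=\eta^\pi(0,1/k)/k$, so that
\[
V_r(\pi)=\sum_{k\ge1}(1-1/k)\,\eta^\pi(0,1/k)<1\qquad\text{for all }\pi .
\]
The constant action $1/k$ earns $(k-1)/(k+1)$. Hence no policy is optimal.
Here Assumption \ref{A} holds, the rates are bounded, and
$\sup_\pi\int|r|\,d\eta^\pi<\infty$. Assumptions A--C of \cite{GS} also hold,
with $w(x)=x+1$ and $w'=1$. So \cite[Theorem 3.11(b)]{GS} requires an extra
condition such as the one in Remark \ref{compare}.
\end{exm}

\begin{exm}[Gaussian jumps]
In \cite[Example 4.1]{GS}, $S=\R$ and $A(x)=[\beta_0,\beta(|x|+1)]$ with
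$0<\beta_0<\beta$. The process jumps at rate $|x|+1$ to a normal variable with
mean $x$ and variance $a$. Suppose that $\alpha>6\beta$,
$\int x^4\gamma(dx)<\infty$, $U\ne\varnothing$, and the $c_i$ are continuous
with $|c_i|\le M(x^2+1)$. For $w(x)=x^4+1$ and $\rho\in(6\beta,\alpha)$,
\[
\int w(y)q(dy|x,a)=(6x^2a+3a^2)(|x|+1)\le\rho w(x)+b
\]
with a constant $b$. So Remark \ref{compare} applies with $w'(x)=x^2+1$.

The atomicity hypothesis of \cite[Theorem 3.16]{GS} fails in this model, but
Theorem \ref{exist} applies. If $\gamma$ is atomless, it gives a constrained
optimal policy in $F$. If $\gamma=\delta_{x_0}$, then $x_0$ is the only atom of
any $\hat\eta^\phi$. In that case there is a constrained optimal
$\phi\in\Pi_s$ that is deterministic except at $x_0$, where it uses at most
$N+1$ actions.
\end{exm}

\section{Proofs of the main results}\label{proofs}

The proof of Theorem \ref{main} rests on five lemmas. Lemma \ref{flow} passes
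to discrete time. Lemmas \ref{tail} and \ref{reduce} show that each performance
vector is attained exactly in a submodel with finitely many actions per state
and with bounded data wherever a choice remains. Lemmas \ref{trace} and
\ref{extreme} analyze such submodels.

On $K$ define
\[
\kappa(x,a):=\alpha+q_x(a),\quad
p(D|x,a):=\frac{q(D\setminus\{x\}|x,a)}{\kappa(x,a)},\quad
C:=\frac c\kappa,\quad h:=\frac{1+|c|}\kappa .
\]
Then
\begin{equation}\label{basic}
1-p(S|x,a)=\frac\alpha{\kappa(x,a)},\qquad|C|\le h,\qquad
\inf_{a\in A(x)}h(x,a)>0\quad\text{for each }x .
\end{equation}
Kernels act on functions to their right and on measures to their left. For
$\psi\in\Pi_s$ we put $p_\psi(\cdot|x):=\int p(\cdot|x,a)\psi(da|x)$. For
$f\in F$ we put $h_f(x):=h(x,f(x))$, and similarly for other functions on $K$.

A \textit{flow} is a sequence $\mu=(\mu_n)_{n\ge0}$ of measures on $K$ with
$\hat\mu_0=\gamma$ and $\hat\mu_{n+1}=\mu_np$. Write $\mu_+:=\sum_n\mu_n$. By
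\eqref{basic}, $\int(\alpha/\kappa)\,d\mu_n=\mu_n(K)-\mu_{n+1}(K)$, and so
\begin{equation}\label{mass}
\int_K(\alpha/\kappa)\,d\mu_+\le1 .
\end{equation}
The flow is \textit{summable} if $\int h\,d\mu_+<\infty$. Its \textit{value} is
then $\int C\,d\mu_+\in\R^{N+1}$. The set $\mathcal V$ of values of summable
flows is convex.

The first lemma is a form of Feinberg's reduction \cite{F04,F12}. For
$\psi\in\Pi_s$, let $\check\psi(da|x)$ be the probability measure proportional
to $\psi(da|x)/\kappa(x,a)$. The map $\psi\mapsto\check\psi$ is a bijection of
$\Pi_s$. It preserves null sets and fixes each $f\in F$.

\begin{lem}\label{flow}
Each $\pi\in\Pi$ has a flow with $\mu_+=(\kappa/\alpha)\eta^\pi$. This flow is
summable if and only if $\pi\in\Pi_0$, and then its value is
$(V_0(\pi),\dots,V_N(\pi))$. The flow of $\check\psi$ is
$\mu_n=\gamma p_\psi^n\otimes\psi$.
\end{lem}

\begin{proof}
Define $\mu_n$ by
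\[
\int g\,d\mu_n:=E^\pi_\gamma\int_{T_n}^{T_{n+1}}e^{-\alpha t}
\int_A(g\kappa)(X_n,a)\,\pi(da|t)\,dt,\qquad g\ge0,
\]
where the inner integral is zero if $T_n=\infty$. Clearly
$\mu_+=(\kappa/\alpha)\eta^\pi$. By \eqref{law}, the right side equals
\[
E^\pi_\gamma\Big[e^{-\alpha T_n}\int_0^\infty
e^{-\int_0^s\int_A\kappa(X_n,a)\pi_n(da|\omega_n,s')ds'}
\int_A(g\kappa)(X_n,a)\,\pi_n(da|\omega_n,s)\,ds\Big].
\]
For $g=I_D(x)$ this is $E^\pi_\gamma[e^{-\alpha T_n}I_D(X_n)]$. For
$g=p(D|\cdot)$ it is $E^\pi_\gamma[e^{-\alpha T_{n+1}}I_D(X_{n+1})]$. Hence
$\mu$ is a flow. For $\pi=\check\psi$ the same formula gives
$\mu_n=\hat\mu_n\otimes\psi$. The other claims follow from the definitions of
$C$ and $h$.
\end{proof}

For $v\in\mathcal V$ let
\[
\Lambda(v):=\{z\in\R^{N+1}:v\pm\varepsilon z\in\mathcal V
\text{ for some }\varepsilon>0\}.
\]
This is a linear subspace because $\mathcal V$ is convex.

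\begin{lem}\label{tail}
Let $\mu$ be a summable flow with value $v$. There are $f\in F$, a measurable
$Z:S\to[0,\infty]$ and a Borel set $\Gamma\subseteq K$ with the following
properties.
\begin{itemize}
\item[(a)] $h_f+p_fZ\le Z$. The integrals $\int Z\,d\hat\mu_n$ are finite and
tend to zero.
\item[(b)] Every $\mu_n$ is concentrated on $\Gamma$, and $Z+pZ<\infty$ on
$\Gamma$.
\item[(c)] On $\{Z<\infty\}$ let $J:=\sum_{l\ge0}p_f^lC_f$, so that $|J|\le Z$
by (a). Then $\int J\,d\gamma\in v+\Lambda(v)$, and
$\Delta:=C+pJ-J$ takes values in $\Lambda(v)$ on $\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\mu_n=\hat\mu_n\otimes\psi_n$ with $\psi_n\in\Pi_s$. For $l\ge n$, let
$E_{n,l}$ be the kernel on $K$ obtained by composing the kernels
$p(dy|x,a)\psi_j(db|y)$ for $j=n+1,\dots,l$. Thus $E_{n,n}$ is the identity and
$\mu_nE_{n,l}=\mu_l$. Put
\[
Y_n:=\sum_{l\ge n}E_{n,l}h,\qquad R_n:=\sum_{l\ge n}E_{n,l}C .
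\]
A bar over a function with index $n$ denotes its integral with respect to
$\psi_n(da|x)$. Vector-valued sums and integrals are set to zero where they do
not converge absolutely. The function $Y_n$ is $\mu_n$-integrable,
$|R_n|\le Y_n$, and $R_n=C+p\bar R_{n+1}$ on $\{Y_n<\infty\}$. Let $\pr$ be the
orthogonal projection onto $\Lambda(v)^\perp$.

\textit{Step 1.} We show that there is one measurable function $u$ on $S$ with
\begin{equation}\label{u}
\pr R_n(x,a)=\pr\bar R_n(x)=u(x)\qquad\mu_n\text{-a.e., for every }n .
\end{equation}
Let $\sigma\le\mu_n$ and $\sigma'\le\mu_{n'}$ be nonnegative measures with the
same marginal on $S$. Define $\mu'_j:=\mu_j$ for $j<n$, and
\[
\mu'_{n+l}:=\mu_{n+l}-\sigma E_{n,n+l}+\sigma'E_{n',n'+l},\qquad l\ge0 .
\]
These measures are nonnegative and form a summable flow. Its value is $v+z$,
where $z=\int R_{n'}\,d\sigma'-\int R_n\,d\sigma$. Exchanging the roles of
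$(n,\sigma)$ and $(n',\sigma')$ gives $v-z\in\mathcal V$. Hence $\pr z=0$.

First take $n'=n$, $\sigma=I_E\mu_n$ and $\sigma'=\hat\sigma\otimes\psi_n$,
with $E\subseteq K$ an arbitrary Borel set. This gives the first equality in
\eqref{u}. Next take $\sigma=\rho\otimes\psi_n$ and
$\sigma'=\rho\otimes\psi_{n'}$, where $\rho=I_D(\hat\mu_n\wedge\hat\mu_{n'})$
and $D\subseteq S$ is an arbitrary Borel set. This gives
$\pr\bar R_n=\pr\bar R_{n'}$ almost everywhere for
$\hat\mu_n\wedge\hat\mu_{n'}$. Fix densities of the $\hat\mu_n$ with respect to
$\sum_n2^{-n}\hat\mu_n$. Set $u(x):=\pr\bar R_n(x)$ for the least $n$ whose
density is positive at $x$, and $u(x):=0$ if there is no such $n$. Then
\eqref{u} holds.

\textit{Step 2.} We construct $Z$ and $f$. Let
\[
\Gamma_0:=\{(x,a)\in K:p|u|(x,a)<\infty,\ u(x)=\pr C(x,a)+pu(x,a)\}.
\]
By \eqref{u} and $\hat\mu_{n+1}=\mu_np$, the set
$\mathcal N_n:=(K\setminus\Gamma_0)\cup\{(x,a)\in K:|u(x)|>\bar Y_n(x)\}$ is
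$\mu_n$-null. Choose numbers $1\le w_n\uparrow\infty$ with
$\sum_nw_n\int h\,d\mu_n<\infty$. Let $h_n:=w_nh$ outside $\mathcal N_n$ and
$h_n:=\infty$ on $\mathcal N_n$. Put $H_n:=\sum_{l\ge n}E_{n,l}h_l$. Then
\begin{equation}\label{H}
H_n=h_n+p\bar H_{n+1},\qquad\bar H_n\ge w_n|u|,\qquad
\int\bar H_n\,d\hat\mu_n=\sum_{l\ge n}w_l\int h\,d\mu_l .
\end{equation}
The inequality holds at every $x$. Indeed, $\bar H_n\ge w_n\bar Y_n$, and
$\bar H_n(x)=\infty$ if $|u(x)|>\bar Y_n(x)$.

Let $\theta_n:=1+2^{-n}$, and define
\[
Z:=\inf_{n\ge0}\theta_n\bar H_n,\qquad S':=\{Z<\infty\}.
\]
The claim about $\int Z\,d\hat\mu_n$ follows from \eqref{H}. By \eqref{basic},
$\bar H_n(x)\ge w_n\inf_ah(x,a)\to\infty$. So for $x\in S'$ the infimum
defining $Z(x)$ is attained, and the least minimizer $n(x)$ is measurable.

For $x\in S'$, the set
$\{a\in A(x):H_{n(x)}(x,a)\le\bar H_{n(x)}(x)\}$ has positive
$\psi_{n(x)}(\cdot|x)$-measure. The theorem of Blackwell and Ryll-Nardzewski
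\cite{BR} (see \cite[Corollary 18.7]{Ke}) says that a Borel set whose sections
all have positive measure under a stochastic kernel contains the graph of a
Borel map. Hence some $f\in F$ selects from these sets on $S'$. For $x\in S'$
and $n=n(x)$ we obtain
\begin{equation}\label{Z}
Z(x)\ge\theta_nH_n(x,f(x))\ge h_n(x,f(x))
+\frac{\theta_n}{\theta_{n+1}}\,p_fZ(x).
\end{equation}
This proves (a). It also shows that $(x,f(x))\in\Gamma_0$ and
$p_f(S\setminus S'|x)=0$ for $x\in S'$.

\textit{Step 3.} We show that $\pr J=u$ on $S'$. Put
$\varepsilon_n:=1-\theta_{n+1}/\theta_n>0$ and
$\varepsilon(x):=\varepsilon_{n(x)}$. By \eqref{Z},
$\varepsilon Z+p_fZ\le Z$ on $S'$. Therefore
$\sum_lp_f^l(\varepsilon Z)\le Z$, and so $p_f^l(\varepsilon Z)\to0$ on $S'$.
By \eqref{H}, $|u(x)|\le Z(x)/w_{n(x)}$. Considering the cases $n(x)\ge k$ and
$n(x)<k$ separately, we get
\[
|u|\le\frac Z{w_k}+\frac{\varepsilon Z}{\min_{n<k}\varepsilon_n}
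\qquad\text{on }S',\text{ for each }k\ge1 .
\]
Since $p_f^lZ\le Z$, it follows that $\limsup_lp_f^l|u|\le Z/w_k$ for each $k$.
Thus $p_f^l|u|\to0$ on $S'$. Iterating the identity $u=\pr C_f+p_fu$, which
holds on $S'$, now gives $u=\pr J$.

Finally, let $\Gamma:=\Gamma_0\cap\{Z+pZ<\infty\}$. Then (b) holds. On $\Gamma$
we have $\pr\Delta=\pr C+pu-u=0$. Also
$\pr v=\int\pr R_0\,d\mu_0=\int u\,d\gamma=\pr\int J\,d\gamma$. This proves
(c).
\end{proof}

A \textit{submodel} consists of a policy $f\in F$, a Borel set $B\subseteq S$
and a set
\[
K_B=\{(x,g_j(x)):x\in B,\ 0\le j\le m\},\qquad g_0=f,\quad
g_1,\dots,g_m\in F,
\]
on which $\kappa$ is bounded. A flow or a policy \textit{belongs} to the
submodel if it uses only pairs in $K_B\cup\gr f$. Let
$W:=\sum_{l\ge0}p_f^lh_f$. The submodel is \textit{integrable} if
$\int W\,d\gamma<\infty$ and $h+pW$ is bounded on $K_B$.

\begin{lem}\label{reduce}
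Each $v\in\mathcal V$ is the value of a summable flow that belongs to an
integrable submodel.
\end{lem}

\begin{proof}
Let $\Lambda=\Lambda(v)$ and $k=\dim\Lambda$. Choose affinely independent
points $v^0,\dots,v^k$ of $\mathcal V\cap(v+\Lambda)$ with average $v$, and
summable flows $\mu^j$ with values $v^j$. Apply Lemma \ref{tail} to the average
$\mu$ of these flows. Since $\mu^j_n\le(k+1)\mu_n$, parts (a) and (b) of that
lemma also hold for each $\mu^j$. For $M\ge1$ put
\[
B_M:=\{\kappa_f+Z\le M\},\qquad
\Gamma_M:=\{(x,a)\in\Gamma:x\in B_M,\ (\kappa+h+pZ)(x,a)\le M\}.
\]
Then $\Gamma_M\uparrow\Gamma$. Moreover, $|\Delta|\le h+pZ+Z$ on $\Gamma$, so
$\Delta$ is bounded on $\Gamma_M$.

Let $\mathcal W$ be the set of points of $v+\Lambda$ that are values of
summable flows concentrated on
\begin{equation}\label{supp}
\gr f\cup\big(\Gamma_M\cap(\gr g_1\cup\dots\cup\gr g_m)\big)
\end{equation}
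for some $M$, $m$ and $g_1,\dots,g_m\in F$. This set is convex. We claim that
every $v^j$ lies in its closure.

Fix $M$, $n\ge1$ and $\chi=(\chi_0,\dots,\chi_{n-1})\in\Pi_s^n$. Define
\[
\sigma_0:=I_{\Gamma_M}(\gamma\otimes\chi_0),\qquad
\sigma_l:=I_{\Gamma_M}(\sigma_{l-1}p\otimes\chi_l)\quad(0<l<n),\qquad
\sigma_l:=0\quad(l\ge n).
\]
The measures $\rho_0:=\gamma-\hat\sigma_0$ and
$\rho_l:=\sigma_{l-1}p-\hat\sigma_l$ are nonnegative, integrate $Z$, and vanish
for $l>n$. Hence the measures
\[
\sigma_l+\Big(\sum_{i\le l}\rho_ip_f^{\,l-i}\Big)\otimes f,\qquad l\ge0,
\]
form a summable flow. This flow follows $\chi$ until step $n$, or until $\chi$
proposes a pair outside $\Gamma_M$, and follows $f$ from then on. Its value is
\[
\Phi_M(\chi):=\sum_l\int C\,d\sigma_l+\sum_l\int J\,d\rho_l
=\int J\,d\gamma+\sum_{l<n}\int\Delta\,d\sigma_l .
\]
By Lemma \ref{tail}(c), this value lies in $v+\Lambda$. So
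$\Phi_M(\chi)\in\mathcal W$ whenever $\chi\in F^n$.

For general $\chi$, represent $\chi_l(\cdot|x)$ as the image of Lebesgue
measure on $[0,1]$ under $g_l(x,\cdot)$, where $g_l$ is jointly measurable and
$g_l(x,s)\in A(x)$. By Fubini's theorem,
\[
\Phi_M(\chi)=\int_{[0,1]^n}
\Phi_M\big(g_0(\cdot,s_0),\dots,g_{n-1}(\cdot,s_{n-1})\big)\,ds .
\]
Thus $\Phi_M(\chi)$ lies in the closed convex set $\overline{\mathcal W}$.

Now choose $\chi_l$ so that $\mu^j_l=\hat\mu^j_l\otimes\chi_l$. By induction on
$l$, we have $\sigma_l\uparrow\mu^j_l$ as $M\to\infty$. Since $\Delta$ is
$\mu^j_l$-integrable,
\[
\lim_{M\to\infty}\Phi_M(\chi)=\int J\,d\gamma+\sum_{l<n}\int\Delta\,d\mu^j_l
=\sum_{l<n}\int C\,d\mu^j_l+\int J\,d\hat\mu^j_n .
\]
By Lemma \ref{tail}(a), the right side tends to $v^j$ as $n\to\infty$. This
proves the claim.

Consequently $\overline{\mathcal W}$ is a neighborhood of $v$ in $v+\Lambda$.
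A finite-dimensional convex set has the same relative interior as its closure,
so $v\in\mathcal W$. Take the corresponding set \eqref{supp}, let $B:=B_M$, and
redefine $g_j(x):=f(x)$ wherever $(x,g_j(x))\notin\Gamma_M$. By Lemma
\ref{tail}(a), we have $\kappa+h+pZ\le M$ on all of $K_B$, and $W\le Z$. So the
submodel is integrable.
\end{proof}

Given a submodel, we observe the chain only at its visits to $B$. Put
\[
G:=\sum_{l\ge0}(I_{B^c}p_f)^l,\qquad\gamma_B:=(\gamma G)|_B,\qquad
Q(\cdot|x,a):=(pG)(\cdot\cap B|x,a).
\]
The number $G(B|x)$ is the probability that the substochastic chain $p_f$
started at $x$ ever visits $B$, so it is at most one. Since $\kappa$ is bounded
on $K_B$, there is $\beta\in(0,1)$ with $Q(B|\cdot)\le\beta$ on $K_B$. Let
$\mathcal L$ be the convex set of finite measures $\nu$ on $K_B$ such that
$\hat\nu=\gamma_B+\nu Q$. Define an affine map on $\mathcal L$ by
\[
\Psi(\nu):=\nu+\big((\gamma+\nu p)G\big)|_{B^c}\otimes f .
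\]
Each $\nu\in\mathcal L$ can be written as $\hat\nu\otimes\psi$, where
$\psi\in\Pi_s$ belongs to the submodel. Iterating the equation for $\hat\nu$
then gives
\begin{equation}\label{series}
\nu=\sum_{k\ge0}\nu_k,\qquad\nu_k:=\gamma_BQ_\psi^k\otimes\psi,\qquad
\nu_k(K_B)\le\beta^k .
\end{equation}
In particular, $\psi$ determines $\nu$.

\begin{lem}\label{trace}
For any submodel the following assertions hold.
\begin{itemize}
\item[(a)] If a flow $\mu$ belongs to the submodel, then
$\nu:=\mu_+|_{K_B}$ lies in $\mathcal L$, and $\mu_+=\Psi(\nu)$.
\item[(b)] If $\nu=\hat\nu\otimes\psi\in\mathcal L$ and $\psi$ belongs to the
submodel, then $\Psi(\nu)=(\kappa/\alpha)\eta^{\check\psi}$.
\item[(c)] For some finite measure $\lambda$ on $K_B$, the set $\mathcal L$ is
a weakly compact subset of $L^1(\lambda)$.
\item[(d)] If the submodel is integrable, then $\int h\,d\Psi(\nu)<\infty$ and
$\int C\,d\Psi(\nu)=v_B+\int C_B\,d\nu$ for all $\nu\in\mathcal L$, where $v_B$
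is a constant vector and $C_B$ is a bounded measurable function.
\end{itemize}
\end{lem}

\begin{proof}
(a) The measure $\nu$ is finite by \eqref{mass}. We have
$\hat\mu_{n+1}=(\mu_n|_{K_B})p+\hat\mu_nI_{B^c}p_f$. Solving this recursion and
summing over $n$ gives $\hat\mu_+=(\gamma+\nu p)G$. Restricting this identity
to $B$ and to $B^c$ proves (a).

(b) Apply (a) to the flow of $\check\psi$. The resulting element of
$\mathcal L$ has kernel $\psi$ by Lemma \ref{flow}, so it equals $\nu$ by
\eqref{series}.

(c) Let $\chi(\cdot|x):=\sum_{j=0}^m\delta_{g_j(x)}$ and
$\lambda_k:=\gamma_BQ_\chi^k\otimes\chi$. Then $\nu_k\le\lambda_k$ in
\eqref{series}, and $\lambda:=\sum_k(2m+2)^{-k}\lambda_k$ is finite. For all
$\nu\in\mathcal L$, Borel sets $E$ and $n\ge1$,
\[
\nu(E)\le\sum_{k<n}(2m+2)^k\lambda(E)+\frac{\beta^n}{1-\beta}.
\]
So the elements of $\mathcal L$ have uniformly integrable densities with
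respect to $\lambda$. The set $\mathcal L$ is also convex and closed in norm.
The Dunford--Pettis theorem gives (c).

(d) We have $G(I_{B^c}h_f)\le W$. Hence
$\int h\,d\Psi(\nu)\le\int W\,d\gamma+\int(h+pW)\,d\nu<\infty$. Let
$e:=G(I_{B^c}C_f)$ on $\{W<\infty\}$. Then we may take $v_B=\int e\,d\gamma$
and $C_B=C+pe$.
\end{proof}

The next lemma is proved by a perturbation argument of the kind used in the
convex analytic approach. Extreme points of constrained sets of occupation
measures are also studied in \cite{DP1}, in terms of chattering policies.

\begin{lem}\label{extreme}
Let $d\ge0$, let $b:K_B\to\R^d$ be bounded and measurable, and let $\nu$ be an
extreme point of $\{\nu'\in\mathcal L:\int b\,d\nu'=b_0\}$, where $b_0\in\R^d$.
Then $\nu=\hat\nu\otimes\psi$ for a $d$-randomized $\psi$ that belongs to the
submodel and randomizes only at states $x$ with $\hat\nu(\{x\})>0$.
\end{lem}

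\begin{proof}
Take $\psi$ and $\nu_k$ as in \eqref{series}. Let $\Sigma$ be the linear space
of signed measures $\sigma$ on $K_B$ such that $\hat\sigma=0$ and
$|\sigma|\le M\sum_{k\le n}\nu_k$ for some $M$ and $n$. For $\sigma\in\Sigma$
put
\[
\tau:=\sigma Q\sum_{l\ge0}Q_\psi^l,\qquad\sigma^*:=\sigma+\tau\otimes\psi .
\]
Since $\nu_kQQ_\psi^l=\hat\nu_{k+l+1}$, we have $|\tau|\le M(n+1)\hat\nu$. So
$|\sigma^*|$ is bounded by a multiple of $\nu$. The marginal of $\sigma^*$ is
$\tau=\sigma Q+\tau Q_\psi=\sigma^*Q$. Hence
$\nu\pm\varepsilon\sigma^*\in\mathcal L$ for small $\varepsilon>0$.

If $\int b\,d\sigma^*=0$, extremality forces $\sigma^*=0$. Then $\tau=0$, and
so $\sigma=0$. The linear map $\sigma\mapsto\int b\,d\sigma^*$ is therefore
injective, and $\dim\Sigma\le d$.

Let $D$ be the Borel set of those $x\in B$ for which $\psi(\cdot|x)$ is not a
Dirac measure. Let $g(x)$ be the first of $g_0(x),\dots,g_m(x)$ that has
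positive weight under $\psi(\cdot|x)$. If $E\subseteq D$ and $\hat\nu(E)>0$,
choose $k$ with $\hat\nu_k(E)>0$. Then
\[
I_E(x)\big[I_{\{a=g(x)\}}-\psi(\{g(x)\}|x)\big]\nu_k(dx,da)
\]
is a nonzero element of $\Sigma$ concentrated on $E\times A$. So $D$ does not
contain $d+1$ disjoint sets of positive measure. It follows that $\hat\nu|_D$
is concentrated on a finite set $D_0$ of points of positive mass. Redefine
$\psi:=f$ on the null set $D\setminus D_0$.

For $x\in D_0$ and $a,a'$ in the support $A_x$ of $\psi(\cdot|x)$, we have
$\delta_{(x,a)}-\delta_{(x,a')}\in\Sigma$. Therefore
$\sum_{x\in D_0}(|A_x|-1)\le\dim\Sigma\le d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By Lemmas \ref{flow} and \ref{reduce}, the vector
$(V_0(\pi),\dots,V_N(\pi))$ is the value of a flow in an integrable submodel.
By Lemma \ref{trace}, the set
\[
\Big\{\nu\in\mathcal L:\int(c_i/\kappa)\,d\Psi(\nu)=V_i(\pi),\ 1\le i\le N\Big\}
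\]
is nonempty, convex and weakly compact. The continuous affine functional
$\int(c_0/\kappa)\,d\Psi(\nu)$ attains its minimum over this set at an extreme
point $\nu$, and the minimum is at most $V_0(\pi)$. Take $\psi$ from Lemma
\ref{extreme} with $d=N$, and let $\phi:=\check\psi$. By Lemma \ref{trace}(b)
and (d), $\phi$ lies in $\Pi_0$ and satisfies \eqref{replace} and (a).

If $\phi\in F$, then (b) and (c) are trivial. Otherwise we pass to a smaller
submodel. From now on, $B$ is the finite set of states at which $\psi$
randomizes, $A_x$ is the support of $\psi(\cdot|x)$, the policy $f\in F$
satisfies $f(x)\in A_x$ for all $x$, and $K_B:=\{(x,a):x\in B,\ a\in A_x\}$.
The symbols $Q$, $\mathcal L$ and $\Psi$ refer to this submodel. Let
$\nu^\phi\in\mathcal L$ be the restriction of $(\kappa/\alpha)\eta^\phi$ to
$K_B$. Note that $|K_B|-|B|\le N$.

(b) The linear map $\nu\mapsto\hat\nu-\nu Q$ from $\R^{K_B}$ to $\R^B$ is onto,
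because $I-Q_f$ is invertible. Hence $\mathcal L$ is a polytope of dimension at
most $N$. By Carath\'eodory's theorem, $\nu^\phi$ is a convex combination, with
positive weights, of at most $N+1$ vertices. By Lemma \ref{extreme} with $d=0$
and Lemma \ref{trace}(b), the map $\Psi$ sends each vertex to
$(\kappa/\alpha)\eta^g$ for some $g\in F$. Since $\Psi$ is affine, $\eta^\phi$
is the corresponding convex combination of these measures $\eta^g$. Each of
them is bounded by a multiple of $\eta^\phi$, so $g\in\Pi_0$.

(c) Enumerate each $A_x$, $x\in B$, as $a_{x,1},a_{x,2},\dots$. Let
$\mathcal Z$ be the product over $x\in B$ of the simplices of probability
vectors on $A_x$. For $\zeta\in\mathcal Z$, define a policy $\pi^\zeta$ as
follows. Outside $B$ it uses $f$. In the state $x\in B$ it uses $a_{x,j}$ at
those times $t$ for which
\[
\sum_{l<j}\zeta(x,a_{x,l})<1-e^{-\alpha t}\le\sum_{l\le j}\zeta(x,a_{x,l}).
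\]
The action prescribed for $x$ changes at most $|A_x|-1$ times. Listing all
these changes in chronological order, with ties broken arbitrarily, shows that
$\pi^\zeta$ is $N$-switching. Let $\nu^\zeta$ be the restriction of
$(\kappa/\alpha)\eta^{\pi^\zeta}$ to $K_B$. It lies in $\mathcal L$ by Lemma
\ref{trace}(a).

We first check that $\zeta\mapsto\nu^\zeta$ is continuous. Fix
$R>\max_{x\in B}q^*(x)$, and construct all the processes by thinning one
Poisson process of rate $R$ with independent uniform marks. In a state
$x\in B$, the process waits for the next Poisson point. It then uses the mark
to draw its state from $\delta_x+q(\cdot|x,a)/R$, where $a$ is the action
prescribed at that moment. The sojourns and jumps from states outside $B$ are
generated according to $f$ from an independent sequence of uniform variables,
common to all $\zeta$. The initial state is also common.

Let $E$ be the set of times at which the decision rules of $\pi^\zeta$ and
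$\pi^{\zeta'}$ differ. If no Poisson point falls in $E\cap[0,T]$, the two paths
coincide on $[0,T]$, including any explosion in that interval. Hence, for
$(x,a)\in K_B$,
\[
|\eta^{\pi^\zeta}(x,a)-\eta^{\pi^{\zeta'}}(x,a)|
\le(R+\alpha)\operatorname{Leb}(E\cap[0,T])+e^{-\alpha T}.
\]
For fixed $T$, the Lebesgue measure on the right tends to zero as
$\zeta'\to\zeta$. Continuity follows.

Now put $z_\zeta(x,a):=\psi(\{a\}|x)\hat\nu^\zeta(\{x\})-\nu^\zeta(x,a)$ on
$K_B$. An action with $\zeta(x,a)=0$ is never used in $x$. Therefore
\begin{equation}\label{z}
\sum_{a\in A_x}z_\zeta(x,a)=0,\qquad\text{and}\qquad
z_\zeta(x,a)\ge0\ \text{ if }\zeta(x,a)=0 .
\end{equation}
As in Nash's proof of the existence of equilibria \cite{Nash}, consider the
continuous map of $\mathcal Z$ into itself given by
\[
\zeta(x,a)\mapsto\frac{\zeta(x,a)+z_\zeta(x,a)^+}{1+s_\zeta(x)},\qquad
s_\zeta(x):=\sum_{a\in A_x}z_\zeta(x,a)^+ .
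\]
By Brouwer's theorem it has a fixed point $\zeta$. At this point
$s_\zeta(x)\zeta(x,a)=z_\zeta(x,a)^+$. Suppose that $s_\zeta(x)>0$ for some
$x$. The first relation in \eqref{z} gives an action $a$ with
$z_\zeta(x,a)<0$. Then $\zeta(x,a)=0$, which contradicts the second relation.
So $s_\zeta=0$, and hence $z_\zeta=0$.

This means that $\nu^\zeta=\hat\nu^\zeta\otimes\psi$. By \eqref{series},
$\nu^\zeta=\nu^\phi$. Lemma \ref{trace}(a) now gives
$\eta^{\pi^\zeta}=\eta^\phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) is immediate. For (b), apply Theorem \ref{main} with $r=0$, $N=k$ and
$(c_1,\dots,c_k)=g$. In (c), all the marginals $\hat\mu_n$ of every flow are
atomless. So $\hat\eta^\phi$ is atomless, and Theorem \ref{main}(a) gives
$\phi\in F$.

For (d), use Theorem \ref{main} with $N=0$. Taking $r=-1$ gives, for each
$\pi$, some $f\in F$ with $\eta^f(K)\le\eta^\pi(K)$. This proves the first
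claim. Taking $r=\min(g,R)$ and letting $R\to\infty$ proves the second.
\end{proof}

The last proof uses stagewise compactness in the manner of Sch\"al \cite{Sch}.
Uniform integrability is used for the same purpose in discrete time in
\cite{FJN}.

\begin{proof}[Proof of Theorem \ref{exist}]
By Theorem \ref{main}, it suffices to find one constrained optimal policy. The
kernel $p$ need not be weakly continuous, so we use
\[
p'(dy|x,a):=\frac{q(dy|x,a)+\bar q(x)\delta_x(dy)}{\alpha+\bar q(x)} .
\]
This kernel is substochastic and weakly continuous by Assumption \ref{A}(1).
For a flow $\mu$ of $p'$, put $\eta[\mu]:=\alpha\mu_+/(\alpha+\bar q)$. As in
\eqref{mass}, its mass is at most one. It solves
\begin{equation}\label{bal1}
\int_D(\alpha+\bar q)\,d\hat\eta=\alpha\gamma(D)
+\int_K[q(D|x,a)+\bar q(x)I_D(x)]\,\eta(dx,da),\qquad D\in\mathcal B(S).
\end{equation}
For finite $\eta$, this equation is equivalent to
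\begin{equation}\label{bal2}
\int_KI_D(x)\kappa\,d\eta=\alpha\gamma(D)
+\int_Kq(D\setminus\{x\}|x,a)\,\eta(dx,da),\qquad D\in\mathcal B(S).
\end{equation}
To see this, subtract $\int I_D(x)(\bar q(x)-q_x(a))\,d\eta$ from both sides
when $\bar q$ is bounded on $D$, and use monotone convergence for general $D$.

Fix $\phi=\check\psi\in\Pi_s$, and consider finite measures of the form
$\eta=\hat\eta\otimes\phi$. Equation \eqref{bal2} says that the marginal $\rho$
of $(\kappa/\alpha)\eta$ satisfies $\rho=\gamma+\rho p_\psi$. By iteration and
Lemma \ref{flow}, its least solution of this form is $\eta^\phi$. In the same
way, the least solution of \eqref{bal1} of this form is $\eta[\mu^\phi]$, where
$\mu^\phi_n:=\gamma(p'_\phi)^n\otimes\phi$. Hence
\begin{equation}\label{least}
\eta[\mu^\phi]=\eta^\phi,\qquad\text{and}\qquad
\eta^\phi\le\eta[\mu]\ \text{ whenever }\eta[\mu]=\hat\eta[\mu]\otimes\phi .
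\end{equation}

Let $\varepsilon(R):=\max_i\sup_{\pi\in\Pi}\int(c_i^--R)^+d\eta^\pi$. By
Assumption \ref{B} and Corollary \ref{cor}(d), $\varepsilon(R)\to0$ as
$R\to\infty$. In particular, the integrals $\int c_i^-d\eta^\pi$ are bounded
uniformly in $\pi$, and $V_r(U)$ is finite. By Theorem \ref{main}, there are
$\phi_k\in U\cap\Pi_s$ with $V_r(\phi_k)\to V_r(U)$. With $g:=\max_ic_i^+$, it
follows that $M:=\sup_k\int g\,d\eta^{\phi_k}<\infty$.

Write $\mu^k:=\mu^{\phi_k}$. Suppose that, for some $n$, the marginals
$\hat\mu^k_n$ converge weakly along a subsequence. They are then tight, since
$S$ is Polish. For compact $E\subseteq S$,
\[
\mu^k_n\{(x,a):x\in E,\ g(x,a)>R\}\le\frac{(\alpha+\max_E\bar q)M}{\alpha R}.
\]
By Assumption \ref{A}(2), the measures $\mu^k_n$ are tight on $K$. Along a
further subsequence they converge weakly to some $\mu_n$, and then
$\hat\mu^k_{n+1}\to\mu_np'$ weakly. Starting from $\hat\mu^k_0=\gamma$ and
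diagonalizing, we obtain a flow $\mu$ of $p'$ and a subsequence along which
$\mu^k_n\to\mu_n$ for every $n$.

Choose $\phi\in\Pi_s$ with $\eta[\mu]=\hat\eta[\mu]\otimes\phi$. By
\eqref{least}, the portmanteau theorem and Fatou's lemma,
\[
\int b\,d\eta^\phi\le\int b\,d\eta[\mu]\le\liminf_k\int b\,d\eta^{\phi_k}
\]
for every lower semicontinuous $b\ge0$ on $K$.

Under Assumption \ref{B}(1), take $b=c_i$. Under Assumption \ref{B}(2), all
occupation measures have mass one by Corollary \ref{cor}(d). Taking
$b=\max(c_i,-R)+R$ then gives
$\int c_i\,d\eta^\phi\le\liminf_k\int c_i\,d\eta^{\phi_k}+\varepsilon(R)$, and
we let $R\to\infty$. In both cases $\phi\in\Pi_0$ and
$V_i(\phi)\le\liminf_kV_i(\phi_k)$ for $0\le i\le N$. So $\phi$ is constrained
optimal.
\end{proof}

\end{document}
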